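\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

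\title[The derivative threshold for the MMT equation]
{The sharp derivative threshold for well-posedness of the MMT equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Majda--McLaughlin--Tabak (MMT) equation on the torus, with
dispersion of order $\alpha>0$ and derivative parameter $\beta>0$. We find all
pairs $(\alpha,\beta)$ for which it is locally well-posed in Sobolev spaces of
high regularity. The condition is $2\beta<\alpha$ in the focusing case and
$2\beta\le\max\{\alpha,\min\{1,3\alpha\}\}$ in the defocusing case. For all
other pairs we prove norm inflation. For the exponents that model deep water
waves, and for both signs, a generic real-valued datum in $H^s$, $s>9/4$, has
no local solution in that space.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the initial value problem (IVP)
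\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+|D|^\alpha u=\nu|D|^{2\beta}(|u|^2u),\\
u(0)=u_0,
\end{cases}
\qquad x\in\T=\R/2\pi\Z,
\end{equation}
for a complex function $u$. Here $\alpha,\beta>0$, $D=-i\partial_x$, and
$\nu=1$ (focusing) or $\nu=-1$ (defocusing). One obtains \eqref{eq} by setting
$u=|D|^\beta v$ in the Majda--McLaughlin--Tabak (MMT) model
\begin{equation}\label{MMT}
i\partial_tv+|D|^\alpha v=\nu|D|^\beta\big(\big||D|^\beta v\big|^2|D|^\beta v\big).
\end{equation}
The mean of $v$ is conserved and does not affect the other modes. Hence
\eqref{MMT} in $H^{s+\beta}(\T)$ is the same problem as \eqref{eq} in $H^s_0$,
the space of functions in $H^s(\T)$ with mean zero. The model was proposed in
\cite{MMT} as a testing ground for wave turbulence theory, and it is mostly
used with $\alpha=\frac12$. The pair $(\alpha,\beta)=(\frac12,\frac34)$ has the
homogeneities of gravity waves on deep water; see \cite{ZDP,ZGPD}.

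Panthee, Patterson and Wang \cite{PPW1} asked how large $\beta$ can be,
relative to $\alpha$, before well-posedness is lost. On $\R$, for
$1<\alpha\le2$, they solved the problem by contraction when $2\beta<\alpha-1$,
and showed that the flow map is not $C^3$ when $2\beta>\alpha-1$. On $\T$ they
showed in \cite{PPW2} that $C^3$ regularity fails for every $\beta>0$, and yet
they proved unconditional local well-posedness for $1<\alpha\le2$ and
$\beta\le\alpha/4$. Failure of smoothness therefore does not locate the
threshold. The wave kinetic theory of L\"u \cite{Lu}, which includes energy
estimates for $\alpha<1$, assumes $\beta<\alpha/4$. To our knowledge, neither
well-posedness nor its failure was known for any pair with $2\beta>\alpha$,
and in particular for the water wave exponents. We determine the threshold for
every $\alpha>0$ and both signs, including all endpoints.

\begin{definition}
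Let $s>\frac12$. A \emph{solution} on $[0,T]$ is a function
$u\in L^\infty([0,T];H^s_0)$ that satisfies \eqref{eq} in the sense of
distributions. The IVP \eqref{eq} is \emph{locally well-posed} in $H^s_0$ if
for each $R$ there is $T>0$ with the following properties. Every datum with
$\|u_0\|_{H^s}\le R$ has a solution in $C([0,T];H^s_0)$, this solution is unique
in $L^\infty([0,T];H^s_0)$, and it depends continuously on $u_0$ in
$C([0,T];H^s_0)$.
\end{definition}

\begin{definition}
For $M\ge1$, let $\B_M$ be the set of data in $H^s_0$ that have a solution on
$[0,1/M]$ with $\|u\|_{L^\infty_tH^s}\le M$. There is \emph{norm inflation at}
$q\in H^s_0$ if, for every $M$, the function $q$ is a limit in $H^s_0$ of data
outside $\B_M$.
\end{definition}

Norm inflation at $q$ excludes any solution map that is defined near $q$ and
continuous at $q$. Since $\B_M$ is closed (Lemma \ref{closed}), the
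approximating data can always be taken smooth. Our main result is the
following classification.

\begin{thm}\label{main}
Let $\alpha,\beta>0$, and set
\[
\gamma_*(\alpha)=
\begin{cases}
3\alpha,&0<\alpha\le\frac13,\\
1,&\frac13\le\alpha\le1,\\
\alpha,&\alpha\ge1.
\end{cases}
\]
There is $s_*=s_*(\alpha,\beta)$ such that the following hold for every
$s\ge s_*$.
\begin{enumerate}
\item If $\nu=1$, the IVP \eqref{eq} is locally well-posed in $H^s_0$ if and
only if $2\beta<\alpha$.
\item If $\nu=-1$, the IVP \eqref{eq} is locally well-posed in $H^s_0$ if and
only if $2\beta\le\gamma_*(\alpha)$.
\end{enumerate}
\end{thm}

The negative statements hold in the following stronger form.

\begin{thm}\label{ill}
\begin{enumerate}
\item[(a)] Let $\nu=1$, $2\beta\ge\alpha$ and $s>\beta+\frac{1-\alpha}2$. There
is norm inflation at $0$ if $2\beta>\alpha$, and at $2^{-1/2}e^{ix}$ if
$2\beta=\alpha$.
\item[(b)] Let $\nu=\pm1$, $2\beta>\max\{1,\alpha\}$ and $s>\frac32$. Let $Y$ be
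the space of real-valued functions in $H^s_0$. The data that have no solution
in $L^\infty([0,T];H^s_0)$ for any $T>0$ form a dense $G_\delta$ subset of $Y$.
In particular, there is norm inflation at $0$.
\item[(c)] Let $\nu=-1$, $3\alpha<2\beta\le1$ and
$s>\frac12+\beta\,\frac{2\beta+3\alpha}{2\beta-3\alpha}$. There is norm
inflation at $0$.
\end{enumerate}
\end{thm}

In the original variable, with the dispersion of deep water waves, we obtain
the following.

\begin{cor}
Let $\alpha=\frac12$. For large $s$, the MMT model \eqref{MMT} is locally
well-posed in $H^s(\T)$ exactly when $\beta<\frac14$ in the focusing case, and
exactly when $\beta\le\frac12$ in the defocusing case. If $\beta=\frac34$ and
$s>\frac94$, then for either sign a Baire generic real-valued $v_0\in H^s(\T)$
has no solution in $L^\infty([0,T];H^s(\T))$ for any $T>0$.
\end{cor}

\begin{remark}
Write $\gamma=2\beta$. With frozen coefficients, the linearisation of
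\eqref{eq} at frequency $\xi$ is a $2\times2$ system with eigenvalues
$\pm i\omega$, where
\[
\omega^2=\big(|\xi|^\alpha-\nu|u|^2|\xi|^\gamma\big)
\big(|\xi|^\alpha-3\nu|u|^2|\xi|^\gamma\big).
\]
The three parts of Theorem \ref{ill} come from three mechanisms.
\begin{enumerate}
\item[(a)] If $\nu=1$ and $\gamma\ge\alpha$, then $\omega^2$ can be negative at
arbitrarily high frequencies.
\item[(b)] If $\gamma>\alpha$, a wave that travels towards a zero of $u$ has its
frequency multiplied by a large factor. This takes a time of order
$|\xi|^{1-\gamma}$, which is short when $\gamma>1$.
\item[(c)] If $\gamma>\alpha$, the eigenvectors turn when $|u|$ passes through
the size $\delta=|\xi|^{(\alpha-\gamma)/2}$. As a simple zero of $u$ sweeps past
a point, this lasts for a time of order $\delta$, during which the phase
advances by $\delta|\xi|^\alpha=|\xi|^{(3\alpha-\gamma)/2}$. For
$\gamma>3\alpha$ the passage is not adiabatic, even for very small $u$, and each
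passage can amplify the wave by a fixed factor.
\end{enumerate}
Theorem \ref{main} shows that there is no further obstruction. In the range
$\alpha<\gamma\le\min\{1,3\alpha\}$, the leading term of the equation is the
nonlinear one, and it degenerates at the zeros of $u$. We obtain there an
estimate with no loss of derivatives and no assumption on the zeros.
\end{remark}

\begin{remark}
Mechanism (a) is the modulational instability, which is well known for the
focusing model \cite{ZDP}. The step from such an instability to ill-posedness
is in the spirit of \cite{Met}. Mechanism (b) is degenerate dispersion. It was
studied for differential equations by Ambrose, Simpson, Wright and Yang
\cite{ASWY} and by Jeong and Oh \cite{JO}, and for nonlocal active scalar
equations in \cite{CJO}. Our proof uses a transported observable in place of
their wave packets, which avoids diagonalising a system whose lower order term
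$|D|^\alpha$ is not a small perturbation. Mechanism (c) is a transition of
Landau--Zener type \cite{Zen}. Its closest relatives are the linear
counterexample of Colombini and Spagnolo \cite{CS} and the high-frequency
instabilities of travelling waves \cite{DT}. As in \cite{JO}, we pass to the
nonlinear problem by testing against an approximate linear solution. The
energy in Section \ref{sec:lin} combines an adiabatic corrector with a bounded
exponential weight, and may be compared with the approximate energies of
\cite{CJS} and the ghost weight of \cite{Ali}. For equations with integer order
derivatives in the nonlinearity and non-degenerate dispersion, see
\cite{FI,KKO}.
\end{remark}

\begin{remark}
Theorem \ref{main} is sharp in $(\alpha,\beta,\nu)$. We do not determine the
optimal $s$, and we do not improve the low regularity result of \cite{PPW2}
in its range. The well-posedness for $2\beta\le\alpha$ follows from a classical
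energy argument, which we include to complete the classification.
\end{remark}

\medskip
\noindent{\bf Organisation of the paper:}
Section \ref{sec:pre} fixes notation and collects the tools. Parts (a), (b)
and (c) of Theorem \ref{ill} are proved in Sections \ref{sec:foc},
\ref{sec:deg} and \ref{sec:LZ}. Section \ref{sec:lin} treats the degenerate
linearised equation, and Section \ref{sec:est} gives the nonlinear estimates.
Section \ref{sec:proof} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $\gamma=2\beta$. The torus carries the measure $dx/2\pi$, and
$\|f\|_{H^s}^2=\sum_k\ip{k}^{2s}|\widehat f(k)|^2$. We write $\|\cdot\|_p$ for
the $L^p$ norm in $x$, $\ip{\cdot,\cdot}$ for the $L^2$ inner product, and
$\Pi_K$ for the projection onto the frequencies $0<|k|\le K$. We fix an even
$\varphi\in C_c^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$.

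We usually identify the target $\C$ with $\R^2$, with basis $\e_1,\e_2$. Then
\eqref{eq} reads
\begin{equation}\label{real}
\partial_tu=J\big(|D|^\alpha u-\nu|D|^\gamma F(u)\big),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad F(u)=|u|^2u.
\end{equation}
The derivative of $F$ is the nonnegative symmetric matrix
$G(u)=|u|^2I+2uu^T$. In complex notation, $G(u)w=2|u|^2w+u^2\bar w$. For
$r,\theta\in\R$ we have
\[
G(re^{\theta J}\e_1)=r^2e^{\theta J}G_0e^{-\theta J},\qquad G_0=\diag(3,1).
\]
A multiplier that is not even sends $\R^2$-valued functions to $\C^2$-valued
ones. In that setting $i$ denotes the scalar, which commutes with all matrices
and is distinct from $J$.

We use two standard calculi, with symbols that are periodic in $x$. The first
is the semiclassical one \cite[Chapters 4 and 5]{Zw}. Let $\Op_h(a)=a(x,hD)$ and
$\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$. For scalar
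symbols bounded with all their derivatives, in operator norm on $L^2$,
\begin{equation}\label{semi}
\begin{gathered}
\|\Op_h(a)\|\le\sup|a|+o(1),\qquad \Op_h(a)\Op_h(b)=\Op_h(ab)+O(h),\\
[\Op_h(a),\Op_h(b)]=-ih\Op_h(\{a,b\})+O(h^2).
\end{gathered}
\end{equation}
If $a$ has compact support and $f$ is Lipschitz, Schur's test gives
\begin{equation}\label{lip}
\|[\Op_h(a),f]\|\les_a h\|f'\|_\infty .
\end{equation}

For the second calculus, let $0\le\rho<1$. Let $S^\mu_{1,\rho}$ be the class of
matrix symbols with
$|\partial_x^j\partial_\xi^lb|\les\ip\xi^{\mu+\rho j-l}$, and let
$\Op(b)=b(x,D)$.

\begin{lem}[{\cite[Chapters 2 and 3]{Kg}}]\label{calc}
The following hold, with constants that depend on finitely many seminorms.
\begin{enumerate}
\item If $b\in S^0_{1,\rho}$, then $\Op(b)$ is bounded on $L^2$.
\item If $b\in S^\mu_{1,\rho}$ and $b'\in S^{\mu'}_{1,\rho}$, then
$\Op(b)\Op(b')-\Op(bb'-i\partial_\xi b\,\partial_xb')$ has a symbol in
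$S^{\mu+\mu'-2(1-\rho)}_{1,\rho}$.
\item (Sharp G\aa rding inequality.) If $b\in S^\mu_{1,\rho}$ is Hermitian and
nonnegative, then
$\Re\ip{\Op(b)w,w}\ge-C\|w\|_{H^{(\mu-1+\rho)/2}}^2$.
\end{enumerate}
\end{lem}

In the next three lemmas, $s>\frac12$. A solution is Lipschitz in time with
values in $H^{s-\max\{\alpha,\gamma\}}$. Hence it is continuous with values in
$H^{s'}$ for $s'<s$, and its $H^s$ bound holds at every time.

\begin{lem}\label{closed}
The sets $\B_M$ are closed in $H^s_0$ and increase with $M$.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a sequence of solutions bounded by $M$ has a
subsequence that converges in $C([0,1/M];H^{s'})$, where $\frac12<s'<s$. The
limit is a solution bounded by $M$. Monotonicity is clear.
\end{proof}

Given $\kappa>0$ and $N\ge1$, set $u^\flat=\varphi(D/(\kappa N))u$ and
$u^\sharp=u-u^\flat$. If $\|u\|_{H^s}\le M$, then
\begin{equation}\label{sharp}
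\|u^\sharp\|_2\les_{\kappa,M}N^{-s},\qquad
\|u^\sharp\|_\infty\les_{\kappa,M}\min\{N^{\frac12-s},\|u\|_\infty\}.
\end{equation}

\begin{lem}[Paralinearisation]\label{para}
Let $\psi\in C_c^\infty(\R\setminus\{0\})$ and $\|u\|_{H^s}\le M$. For every
Lipschitz $Q:\T\to\R^2$,
\begin{multline*}
N^s\big\|\psi(D/N)F(u)-G(Q)\psi(D/N)u\big\|_2\\
\les_{\psi,M}(\|u\|_\infty+\|Q\|_\infty)
\big(\|u-Q\|_\infty+N^{\frac12-s}+N^{-1}\|Q'\|_\infty\big).
\end{multline*}
\end{lem}

\begin{proof}
Take $\kappa$ so small that $\psi(D/N)$ annihilates $u^\flat$ and $F(u^\flat)$.
We have $F(u)-F(u^\flat)=G(u)u^\sharp+O(\|u\|_\infty|u^\sharp|^2)$. Replace
$G(u)$ by $G(Q)$, and commute $G(Q)$ with $\psi(D/N)$. The three errors are
bounded by means of \eqref{sharp} and \eqref{lip}.
\end{proof}

\begin{lem}[Stability]\label{stab}
Given $M,R\ge1$, there is $C$ with the following property. Let $u$ and $U$ be
solutions on $[0,T]$, bounded by $M$ in $H^s$, with $|U|\le a$. Suppose that
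$\Lambda\ge1$ and
\[
a^2\Lambda^\gamma T\le R,\qquad \|u(0)-U(0)\|_2\le R\Lambda^{-s},\qquad
C\Lambda^{\frac12-s}<a.
\]
Then $|u-U|\le C\Lambda^{\frac12-s}$ on $[0,T]\times\T$.
\end{lem}

\begin{proof}
Let $w=u-U$. As long as $\|w\|_\infty\le a$,
\[
\tfrac d{dt}\|\Pi_\Lambda w\|_2\le\Lambda^\gamma\|F(u)-F(U)\|_2
\les a^2\Lambda^\gamma\big(\|\Pi_\Lambda w\|_2+M\Lambda^{-s}\big).
\]
Thus $\|\Pi_\Lambda w\|_2\les_{M,R}\Lambda^{-s}$. Since
$\|w\|_\infty\les\Lambda^{\frac12}\|\Pi_\Lambda w\|_2+M\Lambda^{\frac12-s}$, a
continuity argument concludes the proof.
\end{proof}

\begin{lem}\label{WKB}
Let $p\in C_c^\infty(\R)$, let $\phi\in C^2(\R)$ be real, and let
$f\in W^{1,\infty}(\R)$. Then
\[
\big\|p(D/N)(fe^{i\phi})-p(\phi'/N)fe^{i\phi}\big\|_\infty
\les_pN^{-1}\|f'\|_\infty+N^{-2}\|\phi''\|_\infty\|f\|_\infty .
\]
\end{lem}

\begin{proof}
Write $p(D/N)w(x)=\int\check p(y)w(x-y/N)\,dy$. Replace $f(x-y/N)$ by $f(x)$
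and $\phi(x-y/N)$ by $\phi(x)-\phi'(x)y/N$, and use Taylor's formula.
\end{proof}

\section{Norm inflation in the focusing case}\label{sec:foc}

In Sections \ref{sec:foc}--\ref{sec:LZ}, the notation $o(\cdot)$ refers to the
limit $N\to\infty$ with all other parameters fixed. By Lemma \ref{closed} we
may always assume that $M$ is large.

\begin{proof}[Proof of Theorem \ref{ill}(a)]
We use complex notation. Fix $M$ and $\eta\in(0,1)$. For an integer $N$, define
$a>0$ by $a^2N^\gamma=\frac12N^\alpha$. The assumption on $s$ says that
$N^{\frac12-s}=o(a)$. It suffices to show that
\[
u_0=ae^{ix}+\eta N^{-s}e^{i(N+1)x}
\]
lies outside $\B_M$ for all large $N$. Suppose not, and let $u$ be the
corresponding solutions along a sequence $N\to\infty$.

Fix $R\ge1$ and let $T=RN^{-\alpha}$. The plane wave
$U=ae^{ix+i(1-a^2)t}$ is a solution. Lemma \ref{stab} with $\Lambda=N$ gives
$\|u(t)-ae^{ix}\|_\infty=o(a)$ on $[0,T]$. Let
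\[
X=N^s\widehat u(N+1),\qquad Y=N^s\overline{\widehat u(1-N)},
\]
so that $|X|+|Y|\le3M$ for large $N$. Apply Lemma \ref{para} with $Q=ae^{ix}$
and with an even $\psi$ equal to $1$ near $\pm1$. This gives
\[
\dot X=iN^\alpha X-iN^\gamma a^2(2X+Y)+o(N^\alpha)
=-\tfrac i2N^\alpha Y+o(N^\alpha),
\]
and likewise $\dot Y=\frac i2N^\alpha X+o(N^\alpha)$. Hence $Z=X-iY$ satisfies
$\dot Z=\frac12N^\alpha Z+o(N^\alpha)$ and $Z(0)=\eta$. At time $T$ we obtain
$\eta e^{R/2}\le3M+o(1)$, which is false for large $R$.
\end{proof}

\section{\texorpdfstring{Non-existence for $2\beta>\max\{1,\alpha\}$}{Non-existence}}
\label{sec:deg}

In this section $\nu=\pm1$, $\gamma>\max\{1,\alpha\}$ and $s>\frac32$.

\begin{prop}\label{nowhere}
Let $q\in Y$ be smooth and nonzero, and let $M\ge1$. Then $q$ is a limit in
$H^s$ of elements of $Y\setminus\B_M$.
\end{prop}

By this proposition and Lemma \ref{closed}, each $\B_M\cap Y$ is closed and
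nowhere dense in $Y$. A datum has a solution on some interval exactly when it
belongs to $\B_M$ for some integer $M$. Thus Theorem \ref{ill}(b) follows from
Baire's theorem.

\begin{proof}[Proof of Proposition \ref{nowhere}]
Fix $\eta>0$, a point $x_0$ with $q(x_0)\ne0$, and a large number $K$.

\smallskip\noindent{\it Step 1: The rays and the data.}
On $\Omega=\{q\ne0\}\times(0,\infty)$, consider the flow $\Phi_\tau$ of
\[
\dot x=\partial_\xi\omega,\qquad\dot\xi=-\partial_x\omega,\qquad
\omega(x,\xi)=\sqrt3\,q(x)^2\xi^\gamma .
\]
Along the orbit of $(x_0,1)$ we have $\xi=|q(x_0)/q(x)|^{2/\gamma}$, and $\dot x$
is a positive multiple of $|q(x)|^{2/\gamma}$. The function $q$ is real with
mean zero, so it has a zero. Hence $x$ moves towards the next zero of $q$, and
$\xi>K$ at some time $\tau_K$.

Choose $a_0\in C_c^\infty(\Omega;[0,1])$, equal to $1$ near $(x_0,1)$. Take its
support so small that $a(\tau)=a_0\circ\Phi_{-\tau}$ is defined for
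$0\le\tau\le\tau_K$, and $\supp a(\tau_K)\subset\{\xi>K\}$. Then
\begin{equation}\label{transport}
\partial_\tau a+\{\omega,a\}=0.
\end{equation}
Let $\chi$ be smooth and real with $\|\chi\|_2=1$, supported where
$a_0(x,1)=1$ and $|q|\ge\frac12|q(x_0)|$. For an integer $N$, put
\[
u_0=q+\eta N^{-s-1}\partial_x(\chi\sin Nx)\in Y.
\]
Then $\|u_0-q\|_{H^s}\le\eta$ for large $N$. We suppose that $u_0\in\B_M$ along
a sequence $N\to\infty$, with solutions $u$, and we derive a contradiction.

\smallskip\noindent{\it Step 2: The equation at frequency $N$.}
Let $h=1/N$ and $t=h^{\gamma-1}\tau$ with $0\le\tau\le\tau_K$. Since $\gamma>1$,
these times tend to zero. Let $I_0\subset(0,\infty)$ be a compact interval
containing the $\xi$-supports of all $a(\tau)$. Fix $\kappa>0$ with
$10\kappa<\min I_0$, and let $I_1=I_0+[-4\kappa,4\kappa]$. Choose real
$g,\ell\in C_c^\infty(\R)$ equal to $\xi^\gamma$ and $\xi^{\alpha-\gamma}$ near
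$I_1$. Define
\[
z=N^su^\sharp,\qquad L=h^{\gamma-\alpha}\ell(hD)-\nu G(u^\flat),\qquad
\HH=Jg(hD)L .
\]
The function $z$ is bounded in $L^2$. The projection $\mathbf 1_{I_1}(hD)$
annihilates $u^\flat$ and $F(u^\flat)$, and
$F(u)=F(u^\flat)+G(u^\flat)u^\sharp+O(|u^\sharp|^2)$. By \eqref{real},
\eqref{sharp} and $s>\frac32$,
\begin{equation}\label{zeq}
\big\|\mathbf 1_{I_1}(hD)(h\partial_\tau-\HH)z\big\|_2\les N^{\frac12-s}=o(h).
\end{equation}

Fix $s'\in(\frac32,s)$. Since $\partial_tu$ is bounded in $H^{s-\gamma}$,
interpolation shows that $u$ and $u^\flat$ tend to $q\e_1$ in $H^{s'}$,
uniformly in $\tau$. Moreover,
\[
\|\partial_\tau u^\flat\|_\infty\les N^{1-\gamma}\|\partial_tu^\flat\|_{H^{s'-1}}
\les N^{1-\gamma}+N^{s'-s}.
\]
Therefore
\begin{equation}\label{frozen}
\|G(u^\flat)-q^2G_0\|_{C^1}+\|\partial_\tau G(u^\flat)\|_\infty=o(1).
\end{equation}
Write $\HH=\HH_0+\HH_1$ with $\HH_0=-\nu g(hD)q^2JG_0$. By \eqref{frozen},
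\eqref{semi}, \eqref{lip} and $\gamma>\alpha$,
\begin{equation}\label{H1}
\|\HH_1\|+\|\partial_\tau\HH\|+h^{-1}\|[\Op_h(b),\HH_1]\|=o(1)
\end{equation}
for scalar symbols $b$ in any bounded subset of $C_c^\infty(\T\times\R)$. Near
the support of $a(\tau)$, the principal symbol of $\HH_0$ is $-i\omega\Sigma$,
where
\[
\Sigma=\frac{\nu}{i\sqrt3}JG_0,\qquad\Sigma^2=I.
\]

\smallskip\noindent{\it Step 3: Propagation.}
Let $A=\Op_h(a)$, $B=\Op_h(ia/\omega)$ and $\mathcal T=A+B\HH$. Then
\begin{equation}\label{Tsymbol}
\mathcal T=(I+\Sigma)A+o(1).
\end{equation}
Because $\mathcal T$ contains the exact generator $\HH$, we have
$[\mathcal T,\HH]=[A,\HH]+[B,\HH]\HH$. Only commutators with scalar operators
occur here. By \eqref{semi} and \eqref{H1},
\[
h^{-1}[A,\HH]=\Sigma\Op_h(\{\omega,a\})+o(1),\qquad
h^{-1}[B,\HH]\HH=\Op_h(\{\omega,a\})+o(1).
\]
Also $\partial_\tau\mathcal T=(I+\Sigma)\Op_h(\partial_\tau a)+o(1)$. So
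\eqref{transport} gives $h\partial_\tau\mathcal T+[\mathcal T,\HH]=o(h)$.

The frequencies of $G(u^\flat)$ are at most $4\kappa N$, so
$\mathcal T=\mathcal T\mathbf 1_{I_1}(hD)$. By \eqref{zeq}, the function
$w=\mathcal Tz$ therefore satisfies
\[
h\partial_\tau w=Jg(hD)Lw+o(h)\quad\text{in }L^2 .
\]
The operator $L$ is bounded and self-adjoint, and $Jg(hD)$ is skew-adjoint.
Using \eqref{frozen}, we get $\frac d{d\tau}\ip{Lw,w}=o(1)$. Since
$L=-\nu q^2G_0+o(1)$ and $I\le G_0\le3I$, it follows that
\begin{equation}\label{compare}
\|qw(0)\|_2\le\sqrt3\,\|q\|_\infty\|w(\tau_K)\|_2+o(1).
\end{equation}

\smallskip\noindent{\it Step 4: Conclusion.}
At $\tau=0$ we have $Az=N^sAu_0=\frac\eta2\chi e^{iNx}\e_1+o(1)$ in $L^2$. Since
$|(I+\Sigma)\e_1|\ge1$, \eqref{Tsymbol} gives
$\|qw(0)\|_2\ge\frac14\eta|q(x_0)|-o(1)$. At $\tau=\tau_K$ the operator $A$
acts only on frequencies larger than $KN$. By \eqref{semi}, this gives
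$\|Az\|_2\le MK^{-s}+o(1)$. Thus \eqref{compare} yields
\[
\eta|q(x_0)|\le C\|q\|_\infty MK^{-s}
\]
with an absolute constant $C$. This is false if $K$ was chosen large enough.
\end{proof}

\section{\texorpdfstring{Norm inflation for $3\alpha<2\beta\le1$}{Norm inflation in the defocusing case}}
\label{sec:LZ}

In this section $\nu=-1$ and $3\alpha<\gamma\le1$, so that $\alpha<\frac13$. We
construct small travelling waves that have a zero. We then show that they are
unstable at a rate that does not tend to zero with their amplitude.

\subsection{Travelling waves with a zero}
Let $c_0=2^\alpha-1$ and $\mu_0=1-c_0$.

\begin{lem}\label{travel}
Let $m\ge\max\{s,5\}$. For small $\eps>0$ there is a solution
$U=e^{i\mu t}Q(x+ct)$ of \eqref{eq}, where $(c,\mu,Q)\in\R^2\times H^m_0$
depends continuously on $\eps$, such that $Q(0)=0$ and
\[
c=c_0+O(\eps^2),\qquad\mu=\mu_0+O(\eps^2),\qquad
Q=\eps(e^{2iy}-e^{iy})+O_{H^m}(\eps^3).
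\]
\end{lem}

\begin{proof}
Write $Q=\eps P$ with $P=\rho e^{2iy}-e^{iy}+V$. Here $\rho\in\R$, and
$V\in H^m$ has real Fourier coefficients that vanish at $k=0,1,2$. Then $F(P)$
also has real Fourier coefficients. We must solve
\[
(|k|^\alpha-ck-\mu)\widehat P(k)+\eps^2|k|^\gamma\widehat{F(P)}(k)=0
\quad(k\ne0),\qquad \rho-1+V(0)=0 .
\]
Since $\gamma\le1$, the left sides define a smooth map of
$(\eps^2,V,c,\mu,\rho)$ into $H^{m-1}_0\times\R$, where we keep only functions
with real coefficients. It vanishes at $(0,0,c_0,\mu_0,1)$.

Let $d(k)=|k|^\alpha-c_0k-\mu_0$. We have $d(1)=d(2)=0$, $d(k)<0$ for $k\ge3$ by
concavity, and $d(k)\ge2c_0$ for $k\le-1$. Hence $|d(k)|\sim|k|$ for
$k\ne0,1,2$. The derivative of our map in $(V,c,\mu,\rho)$ is
\[
(\dot V,\dot c,\dot\mu,\dot\rho)\mapsto
\big(d(D)\dot V+(\dot c+\dot\mu)e^{iy}-(2\dot c+\dot\mu)e^{2iy},\
\dot\rho+\dot V(0)\big).
\]
It is invertible, so the implicit function theorem applies.
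\end{proof}

The only zero of $e^{2iy}-e^{iy}$ on $\T$ is the simple zero $y=0$, where $Q$
also vanishes. Dividing, we obtain $Q=\eps re^{i\theta}$ with real functions
\begin{equation}\label{polar}
r=2\sin(y/2)\big(1+O(\eps^2)\big),\qquad
\theta=\tfrac\pi2+\tfrac32y+O(\eps^2).
\end{equation}
The error terms are $2\pi$-periodic and are $O(\eps^2)$ in $C^3$.

\subsection{The passage through a zero}
For $A>0$, let
\[
\ell_*(t)=\Big(\frac{A+t^2}{A+3t^2}\Big)^{1/4},\qquad
\Gamma_*=\frac{\ell_*'}{\ell_*},\qquad
\vartheta(t)=\int_0^t\sqrt{(A+\tau^2)(A+3\tau^2)}\,d\tau .
\]
Consider the system
\begin{equation}\label{model}
a_\pm'=-\Gamma_*e^{\mp2i\vartheta}a_\mp .
\end{equation}
Since $\Gamma_*$ is real and integrable, the limits of $(a_+,a_-)$ at $\pm\infty$
exist and are related by a matrix
\[
\mathcal S=\begin{pmatrix}\mathfrak a&\mathfrak b\\
\bar{\mathfrak b}&\bar{\mathfrak a}\end{pmatrix},\qquad
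|\mathfrak a|^2-|\mathfrak b|^2=1 .
\]

\begin{lem}\label{scatter}
If $A>0$ is small, then $|\mathfrak a|>1$.
\end{lem}

\begin{proof}
Consider solutions with $a_-=\bar a_+$, and define real functions $f_1,f_2$ by
$f_1/\ell_*+i\ell_*f_2=a_+e^{i\vartheta}$. Then \eqref{model} is equivalent to
\[
f_1'=-(A+t^2)f_2,\qquad f_2'=(A+3t^2)f_1 .
\]
Let $\chi=(t^3+2At)/\sqrt3$ and $\zeta=e^{-i\chi}(3^{1/4}f_1+i3^{-1/4}f_2)$. A
computation gives
\[
\zeta'=-\tfrac{iA}{\sqrt3}e^{-2i\chi}\bar\zeta .
\]
Since $\ell_*\to3^{-1/4}$ at infinity, $|\zeta|$ and $|a_+|$ have the same
limits. If $\mathfrak b=0$, then $|\zeta(+\infty)|=|\zeta(-\infty)|$ for every
solution.

Let $I_\pm(t)=\int_t^{\pm\infty}e^{-2i\chi}$. Integration by parts gives
$|I_\pm(t)|\les\ip t^{-2}$ for $\pm t\ge0$, uniformly in $A\in[0,1]$. On that
half-line,
\[
\big(\zeta-\tfrac{iA}{\sqrt3}I_\pm\bar\zeta\big)'=O\big(A^2\ip t^{-2}|\zeta|\big).
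\]
Take $\zeta(0)=e^{-i\pi/4}$. By Gronwall's inequality,
$\zeta(\pm\infty)/\zeta(0)=1+\frac A{\sqrt3}I_\pm(0)+O(A^2)$. Hence
\[
|\zeta(+\infty)|-|\zeta(-\infty)|
=\frac A{\sqrt3}\int_\R\cos(2\chi)\,dt+O(A^2).
\]
As $A\to0$, the integral tends to $\int_\R\cos(2t^3/\sqrt3)\,dt$, which is a
positive multiple of $\operatorname{Ai}(0)>0$. So $\mathfrak b\ne0$ for small
$A$.
\end{proof}

We fix such an $A$ from now on.

\subsection{An approximate solution of the linearised equation}
Fix real $\psi,\tilde\psi\in C_c^\infty((0,\infty))$ with $\psi=1$ near $1$ and
$\tilde\psi=1$ on $\supp\psi$. Set
\[
L_N(U)=\tilde\psi(D/N)\big(|D|^\alpha+|D|^\gamma G(U)\big).
\]

\begin{prop}\label{quasi}
There are $\sigma_0>0$, $C_0\ge1$ and a sequence of real numbers $N\to\infty$
with the following property. For each such $N$ there are a wave $U$ as in
Lemma \ref{travel}, with $\eps^2\sim N^{3\alpha-\gamma}$, and a function
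$W:\R\times\T\to\C^2$, such that
\[
\partial_tW=JL_N(U)W+o(1),\qquad\psi(D/N)W=W+o(1),\qquad
C_0^{-1}\le e^{\sigma_0t}|W|\le C_0 .
\]
These relations hold for large $N$, uniformly in $x$ and for $t$ in any bounded
set.
\end{prop}

\begin{proof}
For large real $N$, define $\delta$ and $\eps$ by
\begin{equation}\label{scales}
\delta N^\alpha=c_0A,\qquad\delta^3\eps^2N^\gamma=c_0 .
\end{equation}
Then $\eps^2N^\gamma\sim N^{3\alpha}=o(N)$, and $\eps\to0$ because
$\gamma>3\alpha$. We look for $W=e^{-\sigma t}e^{\mu tJ}\Psi(x+ct)$, where
$\Psi$ is periodic and
\begin{equation}\label{Psieq}
c\Psi'-\sigma\Psi+\mu J\Psi=JL_N(Q)\Psi+o(1).
\end{equation}

\smallskip\noindent{\it Step 1: Phases and polarisations.}
Let $b=\mu_0+\frac32c_0$, so that $\mu+c\theta'=b+o(1)$ by \eqref{polar}. For
$\xi\in[N/2,2N]$, put
\[
p_1=\xi^\alpha-b+3\eps^2r^2\xi^\gamma,\quad
p_2=\xi^\alpha-b+\eps^2r^2\xi^\gamma,\quad
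\omega=\sqrt{p_1p_2},\quad\ell=(p_2/p_1)^{1/4}.
\]
The matrix $J\diag(p_1,p_2)$ has eigenvalues $\pm i\omega$, with eigenvectors
$(\ell,\mp i/\ell)$. Let $\varrho=1+N^\alpha|r(y)|$. Then
\[
\omega\sim N^\alpha\varrho^2,\qquad
|\partial_\xi\omega|\les N^{3\alpha-1},\qquad
|\partial_y\omega|\les N^{2\alpha}\varrho .
\]
We have $\ell\sim1$ and $\ell^4=\frac13+\frac23(\xi^\alpha-b)/p_1$.
Differentiating this identity gives
\[
|\partial_\xi\ell|\les N^{-1}\varrho^{-2},\qquad
|\partial_y\ell|\les N^\alpha\varrho^{-3},\qquad
|\partial_y\partial_\xi\ell|\les N^{\alpha-1}\varrho^{-3}.
\]
The equations
\begin{equation}\label{eikonal}
c(\xi_\pm-N)=\pm\omega(y,\xi_\pm)
\end{equation}
have unique solutions $\xi_\pm(y)\in[N/2,2N]$. They are periodic and satisfy
$|\xi_\pm-N|\sim N^\alpha\varrho^2$ and $|\xi_\pm'|\les N^{2\alpha}\varrho$.
Define
\[
\phi_\pm=\int_0^y\xi_\pm,\quad\ell_\pm=\ell(y,\xi_\pm),\quad
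\ell_0=\ell(y,N),\quad\e_\pm=(\ell_\pm,\mp i/\ell_\pm),\quad
\Gamma=\ell_0'/\ell_0 .
\]
The preceding bounds give $|\ell_\pm-\ell_0|\les N^{\alpha-1}$ and
$|\ell_\pm'-\ell_0'|\les N^{2\alpha-1}$. Consequently,
\begin{equation}\label{eprime}
\e_\pm'=\Gamma\e_\mp+O(N^{2\alpha-1}),\qquad
|\Gamma|\les N^\alpha\varrho^{-3}.
\end{equation}

\smallskip\noindent{\it Step 2: Amplitudes.}
Consider the system
\begin{equation}\label{amp}
a_\pm'=-\Gamma e^{\mp i(\phi_+-\phi_-)}a_\mp ,
\end{equation}
and let $\mathcal S_N$ be its propagator from $y=-\pi$ to $y=\pi$. By
\eqref{polar} and \eqref{scales}, for each $t\in\R$,
\[
\delta\,\Gamma(\delta t)\to\Gamma_*(t),\qquad
(\phi_+-\phi_-)(\delta t)\to2\vartheta(t).
\]
By \eqref{eprime}, $|\delta\,\Gamma(\delta t)|\les\ip t^{-3}$ for
$|t|\le\pi/\delta$. The rescaled coefficients therefore converge in $L^1$ to
those of \eqref{model}, and $\mathcal S_N\to\mathcal S$.

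The functions $d_\pm=a_\pm e^{i\phi_\pm}$ solve the periodic system
$d_\pm'=i\xi_\pm d_\pm-\Gamma d_\mp$. Up to conjugation and a scalar factor of
modulus one, its monodromy matrix is
\[
\diag(e^{i\Theta},e^{-i\Theta})\,\mathcal S_N,\qquad
\Theta=\frac12\int_{-\pi}^\pi(\xi_+-\xi_-)\,dy\sim N^{3\alpha}.
\]
As $\Theta$ is continuous in $N$, we can choose a sequence $N\to\infty$ along
which $e^{i\Theta}\mathfrak a=|\mathfrak a|$. The displayed matrix then
converges to a matrix with determinant $1$ and trace $2|\mathfrak a|>2$. So the
monodromy matrix has an eigenvalue $-e^{2\pi\varsigma}$ with
$|\Im\varsigma|\le1$ and $\Re\varsigma\to-\sigma_0/c_0$, for some $\sigma_0>0$.

Take the corresponding solution, normalised at $y=0$. Since
$\int_{-\pi}^\pi|\Gamma|\les1$, we have $|a_+|+|a_-|\sim1$ on $[-\pi,\pi]$. Both
$e^{-\varsigma y}d_\pm$ and $e^{\theta J}$ change sign under $y\mapsto y+2\pi$.
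Hence
\[
\Psi=\sum_\pm f_\pm e^{i\phi_\pm},\qquad
f_\pm=e^{-\varsigma y}a_\pm e^{\theta J}\e_\pm,
\]
is periodic, and so are $|f_\pm|$ and $|f_\pm'|$. The vectors $\e_+$ and $\e_-$
are uniformly independent, so $|\Psi|\sim1$. We set $\sigma=c(iN-\varsigma)$.
Then $\Re\sigma\to\sigma_0$, which gives the bounds on $|W|$.

\smallskip\noindent{\it Step 3: The error.}
We have $|f_\pm'|\les1+|\Gamma|\les N^\alpha$ and $|\phi_\pm''|\les N^{3\alpha}$.
Since $r^2|\Gamma|\les1$, the amplitude $G(Q)f_\pm$ obeys the better bound
$\|G(Q)f_\pm\|_{W^{1,\infty}}\les\eps^2$. Lemma \ref{WKB} now gives
$\psi(D/N)\Psi=\Psi+o(1)$ and
\[
L_N(Q)\Psi=\sum_\pm\big(\xi_\pm^\alpha+\xi_\pm^\gamma G(Q)\big)f_\pm e^{i\phi_\pm}
+O(N^{3\alpha-1}).
\]
By the choice of $\e_\pm$ and by \eqref{eikonal}, this implies
\[
JL_N(Q)\Psi=bJ\Psi+\sum_\pm ic(\xi_\pm-N)f_\pm e^{i\phi_\pm}+o(1).
\]
When we differentiate $\Psi$, the terms containing $a_\pm'$ and $\e_\pm'$ cancel
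up to $o(1)$, by \eqref{eprime} and \eqref{amp}. Thus
\[
c\Psi'+\mu J\Psi=bJ\Psi+\sum_\pm c(i\xi_\pm-\varsigma)f_\pm e^{i\phi_\pm}+o(1).
\]
Subtracting the last two identities gives \eqref{Psieq}.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{ill}(c)]
Fix $M$, $\eta\in(0,1)$ and a large integer $n$, and let $T=1/M$. With $U$ and
$W$ from Proposition \ref{quasi}, set
\[
U_n(t,x)=n^{\frac{\alpha-\gamma}2}U(n^\alpha t,nx),\qquad
W_n(t,x)=W(n^\alpha t,nx).
\]
Write $L=L_{nN}(U_n)$ and $P=\psi(D/(nN))$. By scaling, $U_n$ solves \eqref{eq},
and on $[0,T]$ we have $\partial_tW_n=JLW_n+o(1)$ and $PW_n=W_n+o(1)$. Consider
the datum
\[
u_0=U_n(0)+2\eta(nN)^{-s}\Re\big(PJW_n(0)\big),
\]
where the real part is taken in each component. Then
$\|u_0\|_{H^s}\le C\eta+o(1)$, with $C$ independent of $n$ and $M$. It suffices
to show that $u_0\notin\B_M$ for large $N$ in our sequence. Suppose not, and
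let $u$ be the corresponding solutions along a subsequence.

Let $\Lambda=\eps^{-2/\gamma}\sim N^{1-3\alpha/\gamma}$. The assumption on $s$
reads $(s-\frac12)(1-\frac{3\alpha}\gamma)>\frac{\gamma+3\alpha}2$, and it gives
\[
N^\gamma\eps\Lambda^{\frac12-s}=o(1),\qquad\Lambda^{\frac12-s}=o(\eps).
\]
Lemma \ref{stab}, with $a\sim\eps$, yields $|u-U_n|\les\Lambda^{\frac12-s}$ on
$[0,T]$. Recall that $\eps^2N^{\gamma-1}=o(1)$. By Lemma \ref{para}, the
function $z=(nN)^sPu$ therefore satisfies
\[
\partial_tz=JLz+o(1),\qquad z(0)=\eta JW_n(0)+o(1)\qquad\text{in }L^2 .
\]
Also $\|z\|_2\le CM$, with $C$ independent of $n$. By \eqref{lip},
$\|L-L^*\|\les\eps^2N^{\gamma-1}=o(1)$. Hence
\[
\frac d{dt}\ip{z,JW_n}=\ip{Lz,W_n}-\ip{z,LW_n}+o(1)=o(1).
\]
Comparing the times $0$ and $T$, and letting $N\to\infty$, we obtain
\[
\eta\le CC_0^3Me^{-\sigma_0n^\alpha/M}.
\]
This is false if $n$ was chosen large enough.
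\end{proof}

\section{Estimate on the degenerate linearised equation}\label{sec:lin}

In this section $\nu=-1$ and $\alpha<\gamma\le\min\{1,3\alpha\}$. Let
$\lambda_\infty\ge\frac12$ be a smooth even function equal to $|\xi|$ for
$|\xi|\ge1$. For $1\le K\le\infty$, let
$\lambda=\lambda_K=\lambda_\infty/(1+\lambda_\infty/K)$. Uniformly in $K$,
\[
1\les\lambda\les\ip\xi,\qquad|\lambda^{(l)}|\les_l\lambda\ip\xi^{-l}.
\]
Finite values of $K$ will be used to construct solutions.

\begin{prop}\label{linear}
There is an integer $k_0$ with the following property. Let $T\le1$, and let $u$
have norm at most $B$ in $C^2([0,T];C^{k_0}(\T;\R^2))$. If
$w\in C([0,T];H^1)\cap C^1([0,T];L^2)$ satisfies
\[
\partial_tw=\mathcal Aw+f,\qquad
\mathcal A=J\big(\lambda(D)^\alpha+\lambda(D)^\gamma G(u)\big),
\]
then, uniformly in $K$,
\[
\|w(t)\|_2^2\les_B\|w(0)\|_2^2+\int_0^t\|f(t')\|_2^2\,dt' .
\]
\end{prop}

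\begin{proof}
Constants may depend on $B$, and a dot denotes $\partial_t$. By mollification
we may assume that $u$ is smooth in $x$. Set
\[
g=\lambda^\gamma,\qquad\delta=\lambda^{\frac{\alpha-\gamma}2},\qquad
m=\sqrt{|u|^2+\delta^2},\qquad\n=\frac um,\qquad v=\frac{\dot u}{gm^3}.
\]
With $\rho=\frac{\gamma-\alpha}2\le\frac13$, we have
$\ip\xi^{-\rho}\les\delta\le m\les1$. The assumption $\gamma\le3\alpha$ gives
\begin{equation}\label{adiab}
gm^3\ge g\delta^3=\lambda^{\frac{3\alpha-\gamma}2}\gtrsim1 .
\end{equation}
In particular $|v|\les1$.

\smallskip\noindent{\it Step 1: The symmetriser.}
The symbol $a=J(\lambda^\alpha+gG(u))$ can be written as
\[
a=\omega JS_0,\qquad S_0=\frac{I+2\n\n^T}{\sqrt{1+2|\n|^2}},\qquad
\omega=gm^2\sqrt{1+2|\n|^2}.
\]
Here $S_0\ge3^{-1/2}I$ and $\det S_0=1$. Hence $S_0JS_0=J$, and
$S_0a+a^TS_0=0$. The term $\dot S_0$ has size $|\dot u|/m$ and is unbounded. To
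remove it, let
\[
S_1=\frac1{2\omega}\dot S_0JS_0 .
\]
Differentiating $S_0JS_0=J$ shows that $S_1$ is symmetric. Moreover
$S_1a=-\frac12\dot S_0$, so
\[
\dot S_0+S_1a+a^TS_1=0 .
\]
We have $\dot m=\n\cdot\dot u$ and $\dot\n=(\dot u-\dot m\,\n)/m$. Thus $S_1$ is
linear in $v$, with coefficients that are smooth functions of $\n$. For a large
constant $C_1$, it follows that
\[
\tilde S:=(1+C_1|v|^2)S_0+S_1\ge\tfrac12I .
\]
By \eqref{adiab}, $|\dot v|\les1+|v||\dot u|/m$. Using \eqref{adiab} once more,
\begin{equation}\label{remainder}
\big|\partial_t\tilde S+\tilde Sa+a^T\tilde S\big|
=\big|\partial_t\big(C_1|v|^2S_0+S_1\big)\big|
\les1+\frac{|\dot u|^2}{gm^4}\les1+\frac{\delta^2|\dot u|^2}{m^3}.
\end{equation}
The last term is still unbounded, but it is controlled by the derivative of
the bounded function $\dot m$. Indeed, since $1-|\n|^2=\delta^2/m^2$,
\begin{equation}\label{convex}
\ddot m=\frac{|\dot u|^2-(\n\cdot\dot u)^2}m+\n\cdot\ddot u
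\ge\frac{\delta^2|\dot u|^2}{m^3}-|\ddot u| .
\end{equation}
Define $S=e^{-C_2\dot m}\tilde S$. By \eqref{remainder} and \eqref{convex}, for
$C_2$ large there are $c,C>0$ such that
\begin{equation}\label{matrixineq}
S\ge cI,\qquad R:=\dot S+Sa+a^TS\le CI
\end{equation}
as symmetric matrices.

\smallskip\noindent{\it Step 2: Symbol bounds.}
For a positive weight $\mathsf w$, let $\mathcal C(\mathsf w)$ be the class of
symbols with $|\partial_x^j\partial_\xi^lb|\les\mathsf w\,m^{-j}\ip\xi^{-l}$.
Weights multiply under products. Since $m\les1$, we have
$u,\delta\in\mathcal C(m)$ and $\dot u,\ddot u\in\mathcal C(1)$. By the chain
rule, $m^p\in\mathcal C(m^p)$ for every real $p$. Together with \eqref{adiab},
this shows that $\n,v,\dot m\in\mathcal C(1)$, and that their time derivatives
lie in $\mathcal C(m^{-1})$. Since
\[
R=e^{-C_2\dot m}\big(\partial_t(C_1|v|^2S_0+S_1)-C_2\ddot m\,\tilde S\big),
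\]
we conclude that
\[
S\in\mathcal C(1)\subset S^0_{1,\rho},\qquad
R\in\mathcal C(m^{-1})\subset S^\rho_{1,\rho},\qquad
a\in\mathcal C(gm^2)\subset S^1_{1,\rho}.
\]
Since $\gamma\le1$, we also have
\[
\partial_\xi S\,\partial_xa,\ \partial_\xi a^T\partial_xS
\in\mathcal C\big(gm\ip\xi^{-1}\big)\subset S^0_{1,\rho}.
\]
Only finitely many seminorms are needed below, and this determines $k_0$.

\smallskip\noindent{\it Step 3: The energy.}
We have $\mathcal A^*=\Op(a^T)$, and $\mathcal A-\Op(a)=J[g(D),G(u)]$ is bounded
on $L^2$. Since $1-2(1-\rho)<0$, parts (1) and (2) of Lemma \ref{calc} show that
\[
\Op(\dot S)+\Op(S)\mathcal A+\mathcal A^*\Op(S)-\Op(R)
\]
is bounded on $L^2$. Apply part (3) to $CI-R\in S^\rho_{1,\rho}$, which is
nonnegative by \eqref{matrixineq}. Since $2\rho<1$, we obtain
\[
\frac d{dt}\Re\ip{\Op(S)w,w}\le C\big(\|w\|_2^2+\|f\|_2^2\big).
\]
The same bound holds for $\frac d{dt}\|w\|_{H^{-1/2}}^2$, because $\mathcal A$
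maps $L^2$ to $H^{-1}$. Finally, part (3) applied to $S-cI$, together with
interpolation, gives
\[
\Re\ip{\Op(S)w,w}+C_3\|w\|_{H^{-1/2}}^2\sim\|w\|_2^2
\]
for large $C_3$. Gronwall's inequality completes the proof.
\end{proof}

\section{Estimates on solutions and on differences}\label{sec:est}

The range of well-posedness in Theorem \ref{main} consists of two cases. In
each we fix exponents $s_k$ and an approximate equation, with $K<\infty$.

\smallskip\noindent{\it Case 1: $\gamma<\alpha$, or $\gamma=\alpha$ and $\nu=-1$.}
Let $s_k=\frac{\alpha-\gamma}2+k\alpha$, and use
\begin{equation}\label{app1}
\partial_tu=J\big(|D|^\alpha u-\nu|D|^\gamma\Pi_KF(u)\big),\qquad
u(0)=\Pi_Ku_0 .
\end{equation}

\noindent{\it Case 2: $\nu=-1$ and $\alpha<\gamma\le\min\{1,3\alpha\}$.}
Let $s_k=k$, and use
\begin{equation}\label{app2}
\partial_tu=J\Pi_\infty\big(\lambda_K(D)^\alpha u+\lambda_K(D)^\gamma F(u)\big),
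\qquad u(0)=u_0 .
\end{equation}

Both are ordinary differential equations in $H^\sigma_0$ for every
$\sigma>\frac12$. For smooth data they have smooth solutions, which continue as
long as one such norm stays bounded.

\begin{prop}\label{nonlinear}
There is $k_1$ such that the following hold for $T\le1$ and $k\ge k_1$.
\begin{enumerate}
\item If $u$ is a smooth solution of the approximate equation with
$\|u\|_{L^\infty_TH^{s_{k-1}}}\le B$, then, uniformly in $K$,
\[
\|u\|_{L^\infty_TH^{s_k}}\les_{k,B}1+\|u(0)\|_{H^{s_k}} .
\]
\item If $u$ and $\tilde u$ solve \eqref{eq} and are bounded by $B$ in
$L^\infty_TH^{s_{k_1}}$, then
\[
\|u-\tilde u\|_{L^\infty_TH^{s_0}}\les_B\|u(0)-\tilde u(0)\|_{H^{s_0}} .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof in Case 1]
We use time derivatives. Let $u_j=\partial_t^ju$ and
$R_j=\partial_t^jF(u)-G(u)u_j$ for $j\ge1$. Thus $R_j$ is a sum of products
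$u_{j_1}u_{j_2}u_{j_3}$ with $j_1+j_2+j_3=j$ and each $j_i\le j-1$.

Multiplication by an element of $H^{\max\{\sigma,1\}}$ is bounded on $H^\sigma$
for $\sigma\ge0$. In a product of total order at most $k+1$, two of the factors
have order $j_i\le\frac{k+1}2$, and $s_{k-1-j_i}\ge1$ for these when $k$ is
large. Induction on $j$ in \eqref{app1} therefore gives
\begin{equation}\label{lower}
\begin{gathered}
\|u_j\|_{H^{s_{k-1-j}}}\les1\quad(0\le j\le k),\qquad
\|R_j\|_{H^{s_{k-j}}}\les1\quad(1\le j\le k),\\
\|\partial_tR_k\|_2\les1+\|u_k\|_2 .
\end{gathered}
\end{equation}

The operator $L=|D|^{\alpha-\gamma}-\nu\Pi_KG(u)$ is symmetric on the range of
$\Pi_K$. For $f$ in that range, any fixed $p>0$ and $C$ large,
\begin{equation}\label{elliptic}
\|f\|_{H^{\alpha-\gamma}}\sim\|Lf\|_2+\|f\|_{H^{-p}},\qquad
\|f\|_{H^{s_0}}^2\sim\ip{Lf,f}+C\|f\|_{H^{-p}}^2 .
\end{equation}
This follows by interpolation if $\gamma<\alpha$, and from $L\ge1$ if
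$\gamma=\alpha$ and $\nu=-1$.

Let $X_j=\|u_j\|_{H^{s_{k-j}}}$. We claim that $1+X_{j+1}\sim1+X_j$ for
$0\le j<k$. With $\sigma=s_{k-j-1}+\gamma>0$, we first show that
\begin{equation}\label{comm}
\big\||D|^\sigma\partial_t^jF(u)-G(u)|D|^\sigma u_j\big\|_2
\les1+\|u_j\|_{H^{\sigma-1}} .
\end{equation}
For $j=0$ we have $\sigma\ge1$, and \eqref{comm} follows from
\[
\Big||l_1+l_2+l_3|^\sigma-\sum_i|l_i|^\sigma\Big|\les|l_1|^{\sigma-1}|l_2|,
\qquad|l_1|\ge|l_2|\ge|l_3| .
\]
For $j\ge1$ we use the bound on $R_j$ and the inequality
$\big||l+l'|^\sigma-|l|^\sigma\big|\les|l'|\ip l^{\sigma-1}+|l'|^\sigma$. Its
last term contributes at most $\|G(u)\|_{H^\sigma}\|u_j\|_{H^1}$ if $j\le k/2$,
and at most $\|G(u)\|_{H^{\sigma+1}}\|u_j\|_2$ if $j>k/2$. Both are bounded, by
\eqref{lower}. This proves \eqref{comm}, and so \eqref{app1} gives
\[
|D|^{s_{k-j-1}}u_{j+1}=JL|D|^\sigma u_j+O_{L^2}\big(1+\|u_j\|_{H^{\sigma-1}}\big).
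\]
By interpolation and \eqref{lower}, the error is at most $\eps X_j+C_\eps$ for
any $\eps>0$. The claim follows from \eqref{elliptic} with $p=\gamma$. Hence
$1+\|u_k\|_{H^{s_0}}\sim1+\|u\|_{H^{s_k}}$.

Now $\partial_tu_k=J|D|^\gamma(Lu_k-\nu\Pi_KR_k)$, and $J|D|^\gamma$ is
skew-adjoint. Therefore $E=\frac12\ip{Lu_k,u_k}-\nu\ip{R_k,u_k}$ satisfies
\[
E'=-\tfrac\nu2\ip{\partial_tG(u)\,u_k,u_k}-\nu\ip{\partial_tR_k,u_k}
\le C\big(1+\|u_k\|_2^2\big).
\]
By \eqref{lower} and \eqref{elliptic} with $p=\alpha$, we have
$E+C\sim1+\|u_k\|_{H^{s_0}}^2$ for large $C$. Gronwall's inequality proves (1).

For (2), the difference $w=u-\tilde u$ solves $\partial_tw=J|D|^\gamma\bar Lw$,
where
\[
\bar L=|D|^{\alpha-\gamma}-\nu\Pi_\infty\bar G,\qquad
\bar G=\int_0^1G(\tilde u+\theta w)\,d\theta .
\]
As in \eqref{elliptic}, $\ip{\bar Lw,w}+C\||D|^{-\gamma/2}w\|_2^2$ is equivalent
to $\|w\|_{H^{s_0}}^2$. Its time derivative is
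$-\nu\ip{\partial_t\bar G\,w,w}-2C\nu\ip{J\bar Gw,w}=O(\|w\|_2^2)$. This proves
(2).
\end{proof}

\begin{proof}[Proof in Case 2]
Take $k_1\ge k_0+5$. By the equation, the solutions in (1) and (2) are then
bounded in $C^2([0,T];C^{k_0})$ in terms of $B$.

For (1), apply Proposition \ref{linear} to $w=\partial_x^ku$, with
$f=J\lambda(D)^\gamma\big(\partial_x^kF(u)-G(u)w\big)$. The expression in
brackets is a sum of cubic terms of total order $k$, in which each factor has
order at most $k-1$. Its $H^1$ norm is $\les1+\|w\|_2$. Since $\gamma\le1$, we
get $\|f\|_2\les1+\|w\|_2$, and Gronwall's inequality applies.

For (2), apply Proposition \ref{linear} with $K=\infty$ to $w=u-\tilde u$, with
coefficient $G(\tilde u)$. The polynomial $F(u)-F(\tilde u)-G(\tilde u)w$ is at
least quadratic in $w$, and both $\tilde u$ and $w$ are bounded in $C^1$. So its
$H^1$ norm is $\les\|w\|_2$. The removal of the mean also contributes
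$O(\|w\|_2)$. Hence $\|f\|_2\les\|w\|_2$, and (2) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of ill-posedness]
If $\nu=1$ and $\gamma\ge\alpha$, use Theorem \ref{ill}(a). If $\nu=-1$ and
$\gamma>\gamma_*(\alpha)=\max\{\alpha,\min\{1,3\alpha\}\}$, then either
$\gamma>\max\{1,\alpha\}$ or $3\alpha<\gamma\le1$. These ranges are covered by
parts (b) and (c).
\end{proof}

All remaining parameters fall under Case 1 or Case 2 of Section
\ref{sec:est}. Let $s\ge s_{k_1}$, and choose $k\ge k_1$ with
$s_k\le s<s_{k+1}$. Uniqueness in $L^\infty_TH^s_0$ follows from Proposition
\ref{nonlinear}(2). Fix $R$, and consider data with $\|u_0\|_{H^s}\le R$.

\begin{proof}[Proof of existence for smooth data]
Let $u$ solve the approximate equation. As long as
$\|u\|_{H^{s_{k-1}}}\le R+1$, Proposition \ref{nonlinear}(1) gives
$\|u\|_{H^{s_k}}\les_R1$. The equation then gives
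$\|\partial_tu\|_{H^{s_{k-1}}}\les_R1$. By continuity, these bounds hold up to
a time $T=T(R)$ that is independent of $K$. By induction, Proposition
\ref{nonlinear}(1) bounds all higher norms on $[0,T]$. Letting $K\to\infty$
along a subsequence, we obtain a smooth solution of \eqref{eq} with
\begin{equation}\label{smoothbounds}
\|u\|_{L^\infty_TH^{s_k}}\les_R1,\qquad
\|u\|_{L^\infty_TH^{s_{k+1}}}\les_R1+\|u_0\|_{H^{s_{k+1}}} .
\end{equation}
\end{proof}

\begin{proof}[Proof of existence and continuous dependence in $H^s_0$]
We use frequency envelopes, as in \cite{Tao,IT}. Let $u^{(j)}$ be the smooth
solution with datum $\Pi_{2^j}u_0$, and let $w_j=u^{(j+1)}-u^{(j)}$. Put
$P_i=\Pi_{2^i}-\Pi_{2^{i-1}}$, $\kappa=s_{k+1}-s>0$ and
\[
c_j=2^{-\kappa j}+\sum_{i\ge0}2^{-\kappa|i-j|}\|P_iu_0\|_{H^s}.
\]
The map $u_0\mapsto(c_j)$ is continuous from $H^s_0$ to $\ell^2$. By Proposition
\ref{nonlinear}(2) and \eqref{smoothbounds},
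\[
\|w_j\|_{L^\infty_TH^{s_0}}\les_R2^{-(s-s_0)j}c_j,\qquad
\|w_j\|_{L^\infty_TH^{s_{k+1}}}\les_R2^{\kappa j}c_j .
\]
Hence $\|P_iw_j\|_{L^\infty_TH^s}\les_R2^{-\kappa'|i-j|}c_j$ for some
$\kappa'>0$. Young's inequality gives
\[
\|u^{(j')}-u^{(j)}\|_{L^\infty_TH^s}^2\les_R\sum_{l\ge j}c_l^2,\qquad j'>j .
\]
So $u^{(j)}$ converges in $C([0,T];H^s_0)$ to a solution $u$ with datum $u_0$.
The convergence is uniform for $u_0$ in compact sets. For fixed $j$, the map
$u_0\mapsto u^{(j)}$ is continuous into $C([0,T];H^s_0)$, by interpolation
between Proposition \ref{nonlinear}(2) and \eqref{smoothbounds}. Therefore
$u_0\mapsto u$ is continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} S. Alinhac; {\em The null condition for quasilinear wave equations
in two space dimensions I,} Invent. Math. {\bf 145} (2001) 597--618.

\bibitem{ASWY} D. M. Ambrose, G. Simpson, J. D. Wright, D. G. Yang;
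{\em Ill-posedness of degenerate dispersive equations,} Nonlinearity {\bf 25}
(2012) 2655--2680.

\bibitem{CJO} D. Chae, I.-J. Jeong, S.-J. Oh; {\em Illposedness via degenerate
dispersion for generalized surface quasi-geostrophic equations with singular
velocities,} arXiv:2308.02120.

\bibitem{CJS} F. Colombini, E. Jannelli, S. Spagnolo; {\em Well-posedness in the
Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with
coefficients depending on time,} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
{\bf 10} (1983) 291--312.

\bibitem{CS} F. Colombini, S. Spagnolo; {\em An example of a weakly hyperbolic
Cauchy problem not well posed in $C^\infty$,} Acta Math. {\bf 148} (1982)
243--253.

\bibitem{DT} B. Deconinck, O. Trichtchenko; {\em High-frequency instabilities of
small-amplitude solutions of Hamiltonian PDEs,} arXiv:1505.03688.

\bibitem{FI} R. Feola, F. Iandoli; {\em Local well-posedness for quasi-linear NLS
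with large Cauchy data on the circle,} arXiv:1711.02388.

\bibitem{IT} M. Ifrim, D. Tataru; {\em Local well-posedness for quasi-linear
problems: a primer,} Bull. Amer. Math. Soc. {\bf 60} (2023) 167--194.

\bibitem{JO} I.-J. Jeong, S.-J. Oh; {\em Illposedness for dispersive equations:
degenerate dispersion and Takeuchi--Mizohata condition,} arXiv:2308.15408.

\bibitem{KKO} T. Kato, T. Kondo, M. Okamoto; {\em Well- and ill-posedness of the
Cauchy problem for derivative fractional nonlinear Schr\"odinger equations on
the torus,} arXiv:2508.11866.

\bibitem{Kg} H. Kumano-go; {\em Pseudo-differential operators,} MIT Press, 1981.

\bibitem{Lu} H. L\"u; {\em The wave kinetic theory for quasilinear MMT equation,}
arXiv:2608.22710.

\bibitem{MMT} A. Majda, D. McLaughlin, E. Tabak; {\em A one-dimensional model for
dispersive wave turbulence,} J. Nonlinear Sci. {\bf 7} (1997) 9--44.

\bibitem{Met} G. M\'etivier; {\em Remarks on the well-posedness of the nonlinear
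Cauchy problem,} Contemp. Math. {\bf 368} (2005) 337--356.

\bibitem{PPW1} M. Panthee, J. Patterson, Y. Wang; {\em On the well-posedness of
the initial value problem for the MMT model,} arXiv:2601.07771.

\bibitem{PPW2} M. Panthee, J. Patterson, Y. Wang; {\em Unconditional
well-posedness for the MMT equation on the torus,} arXiv:2606.28290.

\bibitem{Tao} T. Tao; {\em Global well-posedness of the Benjamin--Ono equation in
$H^1(\R)$,} J. Hyperbolic Differ. Equ. {\bf 1} (2004) 27--49.

\bibitem{ZDP} V. Zakharov, F. Dias, A. Pushkarev; {\em One-dimensional wave
turbulence,} Phys. Rep. {\bf 398} (2004) 1--65.

\bibitem{ZGPD} V. Zakharov, P. Guyenne, A. Pushkarev, F. Dias; {\em Wave
turbulence in one-dimensional models,} Phys. D {\bf 152/153} (2001) 573--619.

\bibitem{Zen} C. Zener; {\em Non-adiabatic crossing of energy levels,} Proc. Roy.
Soc. London A {\bf 137} (1932) 696--702.

\bibitem{Zw} M. Zworski; {\em Semiclassical analysis,} Grad. Stud. Math.
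{\bf 138}, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
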